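\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm, mathtools}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fl}{\overline{f}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Necessary and sufficient conditions for the convergence of
nearly critical Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Galton--Watson processes in varying environment in which the
probability $d_n$ of having no offspring satisfies $d_n \to 0$ and
$\sum_n d_n = \infty$. This class contains the nearly critical processes of
Kevei and Kubatovics \cite{KK}, who proved limit theorems under conditions on
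three offspring moments. Assuming no moments, we give necessary and sufficient
conditions for convergence in distribution without normalization, both under
conditioning on survival and with immigration, and we find all limit laws.
These are the quasi-stationary, respectively stationary, laws of continuous
time branching processes. The geometric limit is characterized by a
Lindeberg-type condition.
\end{abstract}

\section{Introduction}

Let $\xi_{n,j}$, $n,j \in \N = \{1,2,\ldots\}$, be independent nonnegative
integer valued random variables, where $\xi_{n,j}$ is a copy of a variable
$\xi_n$. The corresponding branching process in varying environment (BPVE)
starts from $X_0 = 1$ and evolves by
\begin{equation} \label{eq:X}
X_n = \sum_{j=1}^{X_{n-1}} \xi_{n,j}, \quad n \in \N.
\end{equation}
We write $f_n(s) = \sum_k f_n[k] s^k$ for the generating function (g.f.) of
$\xi_n$, and put $\fl_n = \E \xi_n$ and $d_n = f_n[0]$. We always suppose that
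$d_n < 1$, so that the conditional laws
$\pi_n = \mathcal{L}(X_n \mid X_n > 0)$ are defined.

In a constant subcritical environment $\pi_n$ converges, and no further moment
assumption is needed \cite{HSV}. In varying environment most of the known
results give an exponential limit after normalization, see Jagers
\cite{Jagers}, Bhattacharya and Perlman \cite{BP}, Kersting \cite{Kersting},
and Cardona-Tob\'on and Palau \cite{CP}. Under a regularity assumption on the
second moments, Kersting also determined when $(\pi_n)$ is tight.

Convergence of $\pi_n$ itself was obtained by Kevei and Kubatovics \cite{KK}
for \emph{nearly critical} processes. Their assumptions are
\begin{itemize}
\item[(C1)] $\fl_n < 1$, $\fl_n \to 1$, and $\sum_n (1 - \fl_n) = \infty$,
\item[(C2)] $f_n''(1)/(1-\fl_n) \to \nu \in [0,\infty)$,
\item[(C3)] if $\nu > 0$, then $f_n'''(1)/(1-\fl_n) \to 0$,
\end{itemize}
and the limit is geometric with parameter $2/(2+\nu)$. The published version
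\cite{KKpub} also allows $\fl_n \geq 1$, provided that
$\sum_n (\fl_n - 1)_+ < \infty$. Functional limit theorems under the
assumptions of \cite{KKpub} are proved in \cite{KKfun}. These are the strongest
results on the model that we know of.

Our only standing assumption is
\begin{itemize}
\item[(A)] $\lim_{n \to \infty} d_n = 0$ and $\sum_{n=1}^\infty d_n = \infty$.
\end{itemize}
It follows from (C1) and (C2), because
$1 - \fl_n \leq d_n \leq 1 - \fl_n + f_n''(1)$, and it allows infinite
offspring means.

Theorem \ref{thm:class} gives a necessary and sufficient condition for the
convergence of $\pi_n$, and shows that the possible limits are the
quasi-stationary laws of subcritical continuous time branching processes. Each
of them occurs under (C1), including those with infinite mean. For the Yaglom
laws, and so for every limit with finite mean, Theorem \ref{thm:lind} expresses
the criterion through truncated moments. In the geometric case it relates to
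(C3) as the Lindeberg--Feller theorem relates to Lyapunov's condition.
Theorem \ref{thm:dom} finds the optimal uniform tail bound under which the
Lindeberg condition is automatic. A dominating law with finite mean is enough,
while a uniform $x \log x$ bound is not.
\smallskip

The process with immigration is given by $Y_0 = 0$ and
\begin{equation} \label{eq:Y}
Y_n = \sum_{j=1}^{Y_{n-1}} \xi_{n,j} + \varepsilon_n, \quad n \in \N,
\end{equation}
where the nonnegative integer valued variables $\varepsilon_n$ are independent
of each other and of the offspring variables. In the nearly critical case
compound-Poisson limits were found by Gy\"orfi et al.~\cite{GyIPV} for
Bernoulli offspring, and by Kevei \cite{Kevei} and in \cite{KK} for more
general offspring laws. These papers give sufficient conditions in terms of the
factorial moments of $\varepsilon_n$. Theorem \ref{thm:imm} gives a necessary
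and sufficient condition under (A) alone, and identifies all limits. Theorem
\ref{thm:imm2} simplifies the condition in a setting that includes (C1)--(C3).
\smallskip

The results are stated in Section \ref{sec:results} and proved in Section
\ref{sec:proofs}. In place of the shape function of \cite{Kersting}, which is
the tool of \cite{KK}, we use an approximate Schr\"oder equation and a product
formula for $\p(X_n = 1 \mid X_n > 0)$. Sums of offspring characteristics over
many generations also appear in the scaling limits of Bansaye and Simatos
\cite{BS}. Truncated means are a familiar device for growing processes, see
Iyer \cite{Iyer} and the references there.

\section{Main results} \label{sec:results}

\subsection{Yaglom-type limit theorems} \label{ssec:yaglom}

We measure time by the accumulated death probabilities
\[
T_{m,n} = \sum_{j=m+1}^n d_j, \quad 0 \leq m \leq n.
\]
A \emph{window of length} $t \in [0,\infty)$ is a sequence of pairs $(m,n)$,
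$m \leq n$, along which $m \to \infty$ and $T_{m,n} \to t$.

A \emph{mechanism} is a function of the form
\begin{equation} \label{eq:u}
u(s) = 1 - s + \sum_{k=2}^\infty q_k (s^k - s), \quad q_k \geq 0, \quad
\kappa \coloneqq 1 - \sum_{k=2}^\infty (k-1) q_k \geq 0.
\end{equation}
It describes the continuous time branching process in which an individual dies
at rate 1, and is replaced by $k$ individuals at rate $q_k$. We call $u$
\emph{subcritical} if $\kappa > 0$. In this case, for $0 < \theta \leq \kappa$,
let $\pi_{u,\theta}$ be the law on $\N$ with g.f.
\begin{equation} \label{eq:qsd}
1 - \exp \left\{ - \theta \int_0^s \frac{\dd x}{u(x)} \right\}.
\end{equation}
These are the quasi-stationary laws of the continuous time process, and
$\pi_{u,\kappa}$ is its Yaglom law; see \cite{SVJ, RVJ, Maillard} for such
families and their domains of attraction in constant environment. Since
$u(0) = 1$, the law $\pi_{u,\theta}$ determines both $\theta$ and $u$.

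The following condition says that the reproduction rates converge on average.
\begin{itemize}
\item[(R)] There is a subcritical mechanism $u$ such that, for every
$t \geq 0$ and along every window of length $t$,
\begin{equation} \label{eq:R}
\sum_{k=2}^\infty \bigg| \sum_{j=m+1}^n f_j[k] - t q_k \bigg| \to 0.
\end{equation}
\end{itemize}
Convergence of laws always means weak convergence to a probability law.

\begin{theorem} \label{thm:class}
Under (A) the following are equivalent.
\begin{itemize}
\item[(i)] The laws $\pi_n$ converge.
\item[(ii)] Condition (R) holds, and $\p(X_n = 1 \mid X_n > 0) \to \theta$ for
some $\theta > 0$.
\item[(iii)] Condition (R) holds, and there is $\theta > 0$ such that
$\p(X_n > 0 \mid X_m > 0) \to e^{-\theta t}$ along every window of length
$t \geq 0$.
\end{itemize}
In this case $\theta \leq \kappa$, and the limit is $\pi_{u,\theta}$.
Conversely, for every subcritical $u$ and every $\theta \in (0,\kappa]$ there
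is a BPVE satisfying (A) and (C1) with $\pi_n \to \pi_{u,\theta}$.
\end{theorem}

The exponential in \eqref{eq:qsd} equals $(1-s)^{\theta/\kappa + o(1)}$ as
$s \uparrow 1$, so every limit with finite mean has $\theta = \kappa$. We
characterize the case $\theta = \kappa$ by truncated moments. Define
\begin{equation} \label{eq:v}
v_{n,n} = 1, \qquad v_{j-1,n} = \E ( \xi_j v_{j,n} \wedge 1 ),
\quad j = n, \ldots, 1.
\end{equation}
Thus $v_{j,n}$ is a truncated version of
$\fl_{j,n} \coloneqq \fl_{j+1} \cdots \fl_n$. For $K \in \N$ put
\[
L_n(K) = \sum_{j=1}^n \ell_{j,n}(K), \qquad
\ell_{j,n}(K) =
\frac{\E [ (\xi_j v_{j,n} \wedge 1)^2 ; \, \xi_j > K ]}{v_{j-1,n}}.
\]

\begin{theorem} \label{thm:lind}
Assume (A), and let $u$ be a subcritical mechanism. Then
$\pi_n \to \pi_{u,\kappa}$ if and only if (R) holds with this $u$ and
\begin{itemize}
\item[(L)] $\lim_{K \to \infty} \limsup_{n \to \infty} L_n(K) = 0$.
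\end{itemize}
\end{theorem}

For $p \in (0,1]$, let $\mathrm{Geom}(p)$ be the law with masses
$p(1-p)^{k-1}$, $k \in \N$.

\begin{corollary} \label{cor:geom}
Under (A), $\pi_n \to \mathrm{Geom}(p)$ if and only if $L_n(2) \to 0$ and
$\sum_{j=m+1}^n f_j[2] \to (1-p)t$ along every window of length $t \geq 0$.
\end{corollary}

Next we ask when (R) is sufficient by itself. For a nonincreasing
$H \colon \N \to [0,\infty)$ consider the bound
\begin{equation} \label{eq:dom}
\p(\xi_n > k) \leq \p(\xi_n \neq 1) \, H(k), \quad n, k \in \N.
\end{equation}

\begin{theorem} \label{thm:dom}
\begin{itemize}
\item[(i)] Assume (A) and \eqref{eq:dom} with $\sum_k H(k) < \infty$. Then
$\pi_n$ converges if and only if (R) holds, and the limit is $\pi_{u,\kappa}$.
\item[(ii)] If $\sum_k H(k) = \infty$, then there is a BPVE satisfying (A),
(C1), \eqref{eq:dom}, and $\E[\xi_n; \xi_n \geq 2] = o(d_n)$, hence also (R),
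for which $\pi_n$ does not converge.
\end{itemize}
\end{theorem}

For $H(k) = 1/(k \log(k+1))$ the process constructed for part (ii) also
satisfies $\E (\xi_n \log \xi_n) \leq 2(1 - \fl_n)$. Part (i) gives the exact
replacement for (C3).

\begin{corollary} \label{cor:C2}
Under (C1) and (C2), $\pi_n$ converges if and only if (R) holds. It converges
to $\mathrm{Geom}(2/(2+\nu))$ if and only if along every window
\begin{equation} \label{eq:C3new}
\sum_{j=m+1}^n \E [ \xi_j^2 ; \, \xi_j \geq 3 ] \to 0.
\end{equation}
\end{corollary}

As $\E[\xi_j^2; \xi_j \geq 3] \leq \frac32 \min\{f_j''(1), f_j'''(1)\}$ and
$1 - \fl_j \leq d_j$, this contains \cite[Theorem 1]{KK}.

\begin{example}
Let $f_n(s) = s + u(s)/(n+1)$ with a subcritical $u$. Then (C1) holds, and
$\pi_n \to \pi_{u,\kappa}$ by Theorem \ref{thm:dom}, even if the offspring laws
have no moment of order above one.

Now let $u$ depend on $n$ and take two values: one with $q_2 = 1/2$, the other
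with $q_3 = 1/5$, all remaining rates being zero. Then (C1) and (C2) hold with
$\nu = 2$. If the two mechanisms alternate in every generation, (R) holds with
their average, and the limit exists but is not geometric. If they are switched
only when $n$ is a power of 2, then (R) fails and there is no limit.
\end{example}

\begin{remark}
The setting of \cite{KKpub} is covered too. There
$f_n''(1) \leq C |1 - \fl_n|$. With $\delta_n = \p(\xi_n \neq 1)$ we have
$\delta_n \leq \E(\xi_n - 1)^2 = f_n''(1) + 1 - \fl_n$ and
$(1-\fl_n)^2 \leq \delta_n \E(\xi_n-1)^2$, so $\delta_n$ and $|1 - \fl_n|$ are
of the same order. Hence \eqref{eq:dom} holds with $H(k) = C k^{-2}$, and the
generations with $\fl_n \geq 1$ have summable $\delta_n$ and do not affect (R).
\end{remark}

\begin{remark} \label{rem:A}
If (C1) holds and $(\xi_n)$ is uniformly integrable, then (A) is necessary for
the convergence of $\pi_n$; see the end of subsection \ref{ssec:proof1}.

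Under (C1) alone every law $\pi$ on $\N$ is a limit. Indeed, let $\xi_n$ have,
with probability $a_n$, the law $\pi$ truncated at $n$. Let it be 0 otherwise,
except for one large value of probability at most $a_n/n$, chosen so that
$\fl_n = n/(n+1)$. If $a_n$ decreases fast enough then, given $X_n > 0$,
exactly one member of generation $n-1$ has children, with probability tending
to 1.
\end{remark}

\begin{remark}
For $\theta < \kappa$, an example being the Sibuya law with
g.f.~$1 - (1-s)^\theta$, we have no criterion in terms of truncated moments.
The condition in Theorem \ref{thm:class} (ii) then has to be checked from the
g.f.s, using \eqref{eq:prod} below.
\end{remark}

\subsection{Processes with immigration} \label{ssec:imm}

Let $h_n$ be the g.f.~of $\varepsilon_n$. Put
$f_{j,n} = f_{j+1} \circ \cdots \circ f_n$, with $f_{n,n}(s) = s$, and let
$w_{j,n} = 1 - f_{j,n}(0)$ be the probability that a member of generation $j$
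has descendants in generation $n$. For $t \geq 0$ and large $n$ write
\[
n(t) = \max \{ j \leq n : T_{j,n} \geq t \}.
\]
Under (A) the pairs $(n(t), n)$ form a window of length $t$.

\begin{theorem} \label{thm:imm}
Assume (A), and let $g$ be the g.f.~of a random variable $Y$. Then $Y_n$ in
\eqref{eq:Y} converges in distribution to $Y$ if and only if both of the
following hold.
\begin{itemize}
\item[(I1)] For every $s \in (0,1)$, along every window,
\[
\sum_{j=m+1}^n \left[ \frac{g'(s)}{g(s)} (f_j(s) - s) - (1 - h_j(s)) \right]
\to 0.
\]
\item[(I2)] $\lim_{t \to \infty} \limsup_{n \to \infty}
\sum_{j=1}^{n(t)} \E (\varepsilon_j w_{j,n} \wedge 1) = 0$.
\end{itemize}
The limits that occur under (A) are exactly those with
\begin{equation} \label{eq:g}
g(s) = \exp \left\{ - \int_s^1 \frac{r(x)}{u(x)} \dd x \right\}, \qquad
r(s) = \sum_{k=1}^\infty r_k (1 - s^k),
\end{equation}
where $u$ is a mechanism, $r_k \geq 0$, $\sum_k r_k < \infty$, and the integral
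is finite. All of them are compound-Poisson.
\end{theorem}

The laws \eqref{eq:g} are the stationary laws of continuous time branching
processes with immigration. In the subcritical case they were studied as
generalized discrete self-decomposable laws in \cite{HSVself, SVW}. When
$\pi_n$ converges, for example under (C1)--(C3), the criterion can be stated
without knowing the limit.

\begin{theorem} \label{thm:imm2}
Assume (A) and $\pi_n \to \pi_{u,\theta}$. Then $Y_n$ converges in distribution
if and only if both of the following hold.
\begin{itemize}
\item[(J1)] There are $r_k \geq 0$ with $\sum_k r_k < \infty$ such that, along
every window of length $t \geq 0$,
\[
\sum_{k=1}^\infty \bigg| \sum_{j=m+1}^n \p(\varepsilon_j = k) - t r_k \bigg|
\to 0.
\]
\item[(J2)] $\lim_{K \to \infty} \limsup_{n \to \infty} \sum_{j=1}^n
\E [ \varepsilon_j v_{j,n} \wedge 1 ; \, \varepsilon_j > K ] = 0$.
\end{itemize}
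In this case $\sum_k r_k \log k < \infty$, and the limit has g.f.~\eqref{eq:g}.
If (C1) and (C2) hold, then $v_{j,n}$ can be replaced by $\fl_{j,n}$ in (J2).
Moreover, (J2) holds whenever $\p(\varepsilon_n > k) \leq d_n H(k)$ for all
$k \in \N$ and all large $n$, with $H$ nonincreasing and
$\sum_k H(k)/k < \infty$.
\end{theorem}

\begin{remark}
Under (C1)--(C3) we have $u(s) = (1-s)(1-qs)$ with $q = \nu/(2+\nu)$. Expanding
$r/u$ in powers of $s$ gives
\[
g(s) = \exp \bigg\{ \sum_{i=1}^\infty A_i (s^i - 1) \bigg\}, \qquad
A_i = \frac1i \sum_{k=1}^\infty r_k \sum_{l=1}^{k \wedge i} q^{i-l}.
\]
The assumptions of Theorems 2 and 3 of \cite{KK} imply that
$\E \varepsilon_n = O(d_n)$ and, by \cite[Lemma 7]{KK}, that
$\p(\varepsilon_n = k)/(1 - \fl_n)$ converges for each $k \geq 1$. Since
$1 - \fl_n \sim (1-q) d_n$, they imply (J1) and (J2). The formula for $A_i$ is
that of \cite[Theorem 4]{KK}, now without the growth restriction on the
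factorial moments imposed there.
\end{remark}

\section{Proofs} \label{sec:proofs}

\subsection{Preparation}

Condition (A) is in force unless stated otherwise. The letter $C$ denotes
finite constants that may change from line to line, and $\|\cdot\|$ is the
supremum norm on $[0,1]$. Since $d_n \to 0$, a window of length $t$ can be cut
into $N$ consecutive windows $(m_{i-1}, m_i)$ of length $t/N$, where $m_0 = m$
and $m_N = n$. Also, $\prod_{j=m+1}^n (1 - d_j) \to e^{-t}$ along such a
window.

\begin{lemma} \label{lemma:window}
\begin{itemize}
\item[(i)] Let $x_j \geq 0$, and let $\sum_{j=m+1}^n x_j$ be bounded along each
window. Then $\sup_n \sum_{j \leq n} x_j e^{-a T_{j,n}} < \infty$ for every
$a > 0$.
\item[(ii)] Let $x_j$ be real, $a \in (0,1]$, and
$\limsup \sum_{j=m+1}^n x_j \leq -at$ along each window of length $t \geq 0$.
Then there is $J$ such that $\sum_{j=m+1}^n x_j \leq 1 - a T_{m,n}/2$ for all
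$J \leq m \leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Every infinite set of pairs with $T_{m,n} \leq 2$ contains a window. In case
(i) the sums over all such pairs are therefore uniformly bounded, and we group
the indices $j$ by the integer part of $T_{j,n}$. In case (ii) we get $J$ such
that $\sum_{j=m+1}^n x_j \leq -a T_{m,n} + a/2$ if $m \geq J$ and
$T_{m,n} \leq 2$. A general range of indices can be cut into at most
$T_{m,n} + 1$ such pieces.
\end{proof}

Put $\delta_j = 1 - f_j[1]$ and
\[
D_{m,n} = \sum_{j=m+1}^n \delta_j, \qquad
U_{m,n}(s) = \sum_{j=m+1}^n (f_j(s) - s).
\]
From $f_j(s) - s = d_j (1-s) + \sum_{k \geq 2} f_j[k] (s^k - s)$ and
$k s^{k-1} \leq 1/(1-s)$ we obtain
\begin{equation} \label{eq:onestep}
-\delta_j \leq f_j(s) - s \leq d_j (1-s), \qquad
|f_j'(s) - 1| \leq \frac{\delta_j}{1-s}.
\end{equation}
Furthermore, $f_j(1/2) - 1/2 \leq d_j/2 - (\delta_j - d_j)/4$, so
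\begin{equation} \label{eq:DU}
D_{m,n} \leq 3 T_{m,n} - 4 U_{m,n}(1/2).
\end{equation}

\begin{lemma} \label{lemma:basic}
Let $m \leq n$ and $s \in [0,1)$.
\begin{itemize}
\item[(i)] We have $-D_{m,n} \leq f_{m,n}(s) - s \leq T_{m,n} \leq D_{m,n}$ and
$1 - f_{m,n}(s) \geq (1-s) \prod_{j=m+1}^n (1 - d_j)$.
\item[(ii)] If $T_{m,n} \leq (1-s)/2$, then
$|f_{m,n}(s) - s - U_{m,n}(s)| \leq 2 D_{m,n}^2/(1-s)$.
\item[(iii)] If $\| f_{j,n} - \mathrm{id} \| \leq \eta \leq 1/32$ for all
$m \leq j \leq n$, then $D_{m,n} \leq 64 \eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by iterating \eqref{eq:onestep}. For (ii), write
\[
f_{m,n}(s) - s = \sum_{j=m+1}^n (f_j - \mathrm{id})(f_{j,n}(s)).
\]
By (i), $|f_{j,n}(s) - s| \leq D_{m,n}$ and $f_{j,n}(s) \leq (1+s)/2$, so the
derivative bound in \eqref{eq:onestep} gives the claim.

For (iii), note that $f_j' \leq 1 - \delta_j/2$ on $[0,1/4]$, and that
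$f_{j,n} \leq 1/4$ on $[0,1/8]$. By the chain rule
$f_{m,n}' \leq e^{-D_{m,n}/2}$ on $[0,1/8]$. Hence
\[
\tfrac18 - 2\eta \leq f_{m,n}(1/8) - f_{m,n}(0)
\leq \tfrac18 e^{-D_{m,n}/2},
\]
and $D_{m,n} \leq -2 \log(1 - 16\eta) \leq 64 \eta$.
\end{proof}

For a mechanism $u$, the function
$u(s)/(1-s) = 1 - \sum_k q_k (s + \cdots + s^{k-1})$ decreases from 1 to
$\kappa$, and
\begin{equation} \label{eq:ubounds}
\max\{ \kappa (1-s), (1-s)^2 \} \leq u(s) \leq 1 - s, \qquad |u'(s)| \leq 2.
\end{equation}
Let $F_t$ be the g.f.~at time $t$ of the corresponding continuous time process
started from one individual. We use the standard facts
\cite[Chapter III]{AN} that $(F_t)$ is a composition semigroup,
$F_t'(1) = e^{-\kappa t}$, and
\begin{equation} \label{eq:kolm}
\partial_t F_t(s) = u(F_t(s)) = u(s) F_t'(s).
\end{equation}
Consequently $F_t$ is increasing and 1-Lipschitz,
$\int_s^{F_t(s)} \dd x/u(x) = t$ for $s < 1$, $F_t(0) \uparrow 1$, and
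\begin{equation} \label{eq:euler}
|F_t(s) - s - t u(s)| \leq t^2.
\end{equation}

\begin{lemma} \label{lemma:rates}
Suppose that along a window of length $t > 0$ we have $U_{m,n} \to t u$
pointwise on $[0,1)$, for some function $u \geq 0$. Then $u$ is a mechanism,
and \eqref{eq:R} holds along this window.
\end{lemma}

\begin{proof}
By \eqref{eq:DU}, $D_{m,n}$ is bounded. So every subsequence has a further one
along which $\sum_{j} f_j[k] \to t q_k$ for all $k \geq 2$, and
$\sum_j \p(\xi_j \geq 2) \to t (q_\infty + \sum_k q_k)$ with
$q_\infty \geq 0$. Then
\[
u(s) = 1 - s + \sum_{k \geq 2} q_k (s^k - s) - q_\infty s.
\]
Letting $s \uparrow 1$ gives $q_\infty = 0$, and letting $s \uparrow 1$ in
$u(s)/(1-s)$ gives $\kappa \geq 0$. The $q_k$ are Taylor coefficients of $u$,
so they do not depend on the subsequence. Scheff\'e's lemma gives \eqref{eq:R}.
\end{proof}

\begin{lemma} \label{lemma:flow}
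Let $u$ be a mechanism. Suppose that $U_{m,n} \geq tu - o(1)$, locally
uniformly on $[0,1)$, along every window of every length $t$. Then
$\liminf f_{m,n}(s) \geq F_t(s)$ along every window of length $t$, for all
$s \in [0,1)$. If (R) holds with this $u$, then $f_{m,n}(s) \to F_t(s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:basic} (i), the points $f_{j,n}(s)$, $m \leq j \leq n$,
eventually lie in $[0,s^*]$, where $s^* = 1 - (1-s)e^{-t-1}$. Cut the window
into $N$ pieces, with $N$ large. By \eqref{eq:DU},
$\limsup D_{m_{i-1},m_i} \leq 3t/N$. Lemma \ref{lemma:basic} (ii) and
\eqref{eq:euler} give, uniformly in $x \in [0,s^*]$,
\[
f_{m_{i-1},m_i}(x) \geq F_{t/N}(x) - C N^{-2} - o(1),
\]
with $C$ independent of $N$. As $F_{t/N}$ is increasing and 1-Lipschitz, the
errors at most add up under composition. Thus
$\liminf f_{m,n}(s) \geq F_t(s) - C/N$, and we let $N \to \infty$. Under (R) we
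have $\| U_{m,n} - tu \| \to 0$, and the upper bound follows in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}} \label{ssec:proof1}

Write $\theta_n = \p(X_n = 1 \mid X_n > 0)$,
$\rho_{m,n} = \p(X_n > 0 \mid X_m > 0) = w_{0,n}/w_{0,m}$, and
\[
G_n(s) = 1 - \E [ s^{X_n} \mid X_n > 0 ] = \frac{1 - f_{0,n}(s)}{w_{0,n}}.
\]
Since $f_{0,n} = f_{0,m} \circ f_{m,n}$,
\begin{equation} \label{eq:schr}
G_m(f_{m,n}(s)) = \rho_{m,n} G_n(s).
\end{equation}
Taking $m = n-1$ and $s = 0$ we get $1 - \rho_{n-1,n} = 1 - G_{n-1}(d_n)$, so
\begin{equation} \label{eq:rho}
d_n \theta_{n-1} \leq 1 - \rho_{n-1,n} \leq d_n \theta_{n-1} + d_n^2.
\end{equation}
By the chain rule,
\begin{equation} \label{eq:prod}
\frac{f_{m,n}'(0)}{w_{m,n}} = \prod_{j=m+1}^n p_{j,n}, \quad \text{where} \quad
p_{j,n} = \frac{w_{j,n} f_j'(1 - w_{j,n})}{w_{j-1,n}}.
\end{equation}
For $m = 0$ this product equals $\theta_n$.

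\begin{proof}[Proof of the equivalences]
If $\theta_n \to \theta \geq 0$, then \eqref{eq:rho} gives
$\rho_{m,n} \to e^{-\theta t}$ along every window of length $t$. In particular,
(ii) implies (iii).

Assume (iii). Fix $s \in [0,1)$ and put $t = \int_0^s \dd x/u(x)$, so that
$F_t(0) = s$. For each $m$ let $n \geq m$ be the first index with
$T_{m,n} \geq t$. Then $f_{m,n}(0) \to s$ by Lemma \ref{lemma:flow}, and
$G_m(f_{m,n}(0)) = \rho_{m,n} \to e^{-\theta t}$. Since
$|G_m'(x)| \leq 1/(1-x)$, it follows that $G_m(s) \to e^{-\theta t}$. By
\eqref{eq:ubounds}, $t \to \infty$ as $s \uparrow 1$. The continuity theorem
for g.f.s gives (i), with limit \eqref{eq:qsd}.

Assume (i). Then $\|G_n - G\| \to 0$, where $G$ is a concave decreasing
homeomorphism of $[0,1]$, and $\theta_n \to \theta = -G'(0) \geq 0$. By
\eqref{eq:schr},
\[
\| G \circ f_{j,n} - \rho_{j,n} G \| \leq \|G - G_j\| + \|G - G_n\|.
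\]
Put $\Phi_t(s) = G^{-1}(e^{-\theta t} G(s))$. The function $G^{-1}$ is
uniformly continuous, and $\rho_{m,n} \leq \rho_{j,n} \leq 1$ for
$m \leq j \leq n$. Hence, along every window of length $t$,
\begin{equation} \label{eq:Phi}
\| f_{m,n} - \Phi_t \| \to 0, \qquad
\limsup \max_{m \leq j \leq n} \| f_{j,n} - \mathrm{id} \|
\leq \| \Phi_t - \mathrm{id} \|.
\end{equation}
If $\theta = 0$, then $\Phi_1 = \mathrm{id}$, and Lemma \ref{lemma:basic} (iii)
gives $D_{m,n} \to 0$ along windows of length 1. This contradicts
$D_{m,n} \geq T_{m,n}$. So $\theta > 0$.

As $|G'| \geq \theta$, we have
$\|\Phi_t - \mathrm{id}\| \leq (1 - e^{-\theta t})/\theta \leq t$. By Lemma
\ref{lemma:basic} (iii), $\limsup D_{m,n} \leq 64 t$ along windows of length
$t < 1/32$. Now cut a window of any length $t > 0$ into $N$ pieces, and apply
Lemma \ref{lemma:basic} (ii) and \eqref{eq:Phi} to each of them. For $s < 1$
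and large $N$,
\[
\limsup \left| U_{m,n}(s) - N (\Phi_{t/N}(s) - s) \right|
\leq \frac{2 (64t)^2}{N(1-s)}.
\]
Letting $N \to \infty$ shows that $U_{m,n}(s) \to t u(s)$, where
$u(s) = -\theta G(s)/G'(s)$. By concavity $G(s) \geq (1-s)|G'(s)|$, that is,
$u(s) \geq \theta(1-s)$. By Lemma \ref{lemma:rates}, $u$ is a mechanism with
$\kappa \geq \theta$, and \eqref{eq:R} holds for $t > 0$. For $t = 0$ it holds
because $D_{m,n} \to 0$. This proves (ii) and the inequality
$\theta \leq \kappa$.
\end{proof}

\begin{proof}[Proof that every $\pi_{u,\theta}$ occurs]
We add rare large families whose size grows slowly. Let
$M_j = \sqrt{\log(j+1)}$ and
\[
u_j(s) = u(s) + \frac{\kappa - \theta}{M_j}
\left( \frac{s}{1 + M_j(1-s)} - s \right).
\]
The fraction in the bracket is a geometric g.f.~with mean $1 + M_j$. So $u_j$
is a mechanism, and its constant $\kappa$ in \eqref{eq:u} equals $\theta$. Let
$f_j$ be the g.f.~at time $1/j$ of the process with mechanism $u_j$. Then
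$\fl_j = e^{-\theta/j}$, which gives (C1). By \eqref{eq:euler} and
$\|u_j - u\| \to 0$ we have $j(f_j(s) - s) \to u(s)$. Hence $d_j \sim 1/j$, so
(A) holds, and (R) follows from Lemma \ref{lemma:rates} and \eqref{eq:DU}.

It remains to show that $\theta_n \to \theta$. Put
\[
\beta_j(x) = \frac{u_j(1-x)}{x}
= \frac{u(1-x)}{x} - \frac{(\kappa - \theta)(1-x)}{1 + M_j x}.
\]
Then $\theta = \beta_j(0+) \leq \beta_j(x) \leq \beta_j(1) = 1$, and
$0 \leq \beta_{j+1}(x) - \beta_j(x) \leq (M_{j+1} - M_j)x$. By \eqref{eq:kolm},
$p_{j,n} = \beta_j(w_{j-1,n})/\beta_j(w_{j,n})$, and therefore
\[
\theta_n = \beta_1(w_{0,n})
\prod_{j=1}^{n-1} \frac{\beta_{j+1}(w_{j,n})}{\beta_j(w_{j,n})}.
\]
Here $w_{j,n} \leq \fl_{j,n} \leq ((j+1)/(n+1))^\theta$, so the first factor
tends to $\theta$. The logarithm of the product is nonnegative and at most
\[
\frac1\theta \sum_{j=1}^{n-1} (M_{j+1} - M_j)
\left( \frac{j+1}{n+1} \right)^\theta,
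\]
which tends to 0 because $M_{j+1} - M_j = o(1/j)$.
\end{proof}

We finish with the first claim of Remark \ref{rem:A}, where (A) is not assumed.
Let $G_n \to G$ as above, and let $f$ be a subsequential limit of $(f_n)$. By
uniform integrability $f$ is a g.f.~with mean 1. By \eqref{eq:schr},
$G(f(s)) = \rho G(s)$ with $\rho = G(f(0))$. Concavity gives
$\rho G(s) \leq G(1 - \rho(1-s))$, so $1 - f(s) \leq \rho(1-s)$. This forces
$\rho = 1$, that is, $f(0) = 0$. Thus $d_n \to 0$, while
$\sum_n d_n \geq \sum_n (1 - \fl_n) = \infty$.

\subsection{Proof of Theorem \ref{thm:lind}}

The first lemma compares the factors in \eqref{eq:prod} with truncated moments.

\begin{lemma} \label{lemma:compare}
We have $0 \leq p_{j,n} \leq 1$ and $w_{j,n} \leq v_{j,n}$. For every $M$ there
is $C = C(M)$ with the following property. If $L_n(1) \leq M$ or
$\sum_{j=1}^n (1 - p_{j,n}) \leq M$, then for all $1 \leq j \leq n$
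\begin{equation} \label{eq:compare}
v_{j,n} \leq C w_{j,n}, \qquad
C^{-1} \ell_{j,n}(1) \leq 1 - p_{j,n} \leq C \ell_{j,n}(1).
\end{equation}
In particular, if $\liminf \theta_n > 0$, then $L_n(1)$ is bounded and
\eqref{eq:compare} holds uniformly in $n$.
\end{lemma}

\begin{proof}
For $x \in (0,1]$ put $\phi_j(x) = 1 - f_j(1-x)$,
$\psi_j(x) = \E(\xi_j x \wedge 1)$, and
\[
\lambda_j(x) = \frac{\E[(\xi_j x \wedge 1)^2; \, \xi_j \geq 2]}{\psi_j(x)}.
\]
Thus $w_{j-1,n} = \phi_j(w_{j,n})$, $v_{j-1,n} = \psi_j(v_{j,n})$, and
$\ell_{j,n}(1) = \lambda_j(v_{j,n})$.

Let $B$ be binomial with parameters $k \geq 2$ and $x$, and let
$z = kx \wedge 1$. Then
\begin{equation} \label{eq:binom}
\frac z2 \leq z - \frac{z^2}{2} \leq \p(B \geq 1) \leq z, \qquad
\frac{z^2}{6} \leq \p(B \geq 2) \leq z^2.
\end{equation}
The lower bound on $\p(B \geq 1)$ follows from $(1-x)^k \leq e^{-z}$. For the
lower bound on $\p(B \geq 2)$ we may assume $x \leq 1/k$ by monotonicity, and
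then $\p(B = 2) \geq \frac12 z^2 (1 - 1/k)^{k-1} \geq z^2/(2e)$. For
$k \leq 1$ we have $\p(B \geq 1) = z$ and $\p(B \geq 2) = 0$.

Now let $k = \xi_j$ be random. Then $\p(B \geq 1) = \phi_j(x)$, and for
$x = w_{j,n}$ we have $p_{j,n} = \p(B = 1 \mid B \geq 1)$. Averaging
\eqref{eq:binom} gives $\psi_j \leq 2\phi_j$ and
\begin{equation} \label{eq:phipsi}
\phi_j \leq \psi_j \leq (1 + \lambda_j) \phi_j, \qquad
\tfrac16 \lambda_j(w_{j,n}) \leq 1 - p_{j,n} \leq 2 \lambda_j(w_{j,n}).
\end{equation}
Hence $w_{j,n} \leq v_{j,n}$ by backward induction. By concavity,
$\phi_j(x)/x$ and $\psi_j(x)/x$ are nonincreasing. Therefore
\[
\frac{v_{j-1,n}}{w_{j-1,n}} \leq \frac{v_{j,n}}{w_{j,n}}
\min \left\{ \frac{\psi_j(v_{j,n})}{\phi_j(v_{j,n})},
\frac{\psi_j(w_{j,n})}{\phi_j(w_{j,n})} \right\}
\leq \frac{v_{j,n}}{w_{j,n}} \,
e^{\lambda_j(v_{j,n}) \wedge \lambda_j(w_{j,n})}.
\]
Under either assumption we get $v_{j,n} \leq e^{6M} w_{j,n}$. If
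$x \leq y \leq ax$, then
$a^{-1} \lambda_j(x) \leq \lambda_j(y) \leq a^2 \lambda_j(x)$ by the definition
of $\lambda_j$. Together with \eqref{eq:phipsi} this proves \eqref{eq:compare}.
The last claim follows from $\sum_j (1 - p_{j,n}) \leq -\log \theta_n$.
\end{proof}

Condition (R) does not control the means, so it does not give exponential decay
of $v_{j,n}$ in $T_{j,n}$. The next lemma is a substitute.

\begin{lemma} \label{lemma:decay}
Under (R) there is a constant $C$, and for each $K \in \N$ an index $J = J(K)$,
such that
\[
\sum_{j=J}^m \delta_j v_{j,n}
\leq C \left( e^{-\kappa T_{m,n}/2} + L_n(K) \right), \quad J \leq m \leq n.
\]
The constant $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
The variable $Z = \xi_j v_{j,n} \wedge 1$ is a nondecreasing function of
$\xi_j$. If $\p(\xi_j > K) > 0$, then
\[
\E[Z^2 \mid \xi_j > K] \geq (\E[Z \mid \xi_j > K])^2
\geq \E[Z \mid \xi_j > K] \, \E Z.
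\]
Thus in any case $\E[Z; \xi_j > K] \leq \ell_{j,n}(K)$, and
\[
v_{j-1,n} \leq \E[\xi_j; \xi_j \leq K] \, v_{j,n} + \ell_{j,n}(K)
\leq e^{x_j} v_{j,n} + \ell_{j,n}(K),
\]
where $x_j = -d_j + \sum_{k=2}^K (k-1) f_j[k]$. By (R), Lemma
\ref{lemma:window} (ii) applies to $(x_j)$ with $a = \kappa$. Iterating, we get
for $j \geq J(K)$
\[
v_{j,n} \leq e^{1 - \kappa T_{j,n}/2}
+ \sum_{i=j+1}^n e^{1 - \kappa T_{j,i-1}/2} \ell_{i,n}(K).
\]
Multiply by $\delta_j$ and sum over $J \leq j \leq m$. The claim follows with
$C = e \sup_i \sum_{j \leq i} \delta_j e^{-\kappa T_{j,i}/2}$, which is finite
by Lemma \ref{lemma:window} (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lind}]
By Theorem \ref{thm:class} it is enough to show that, under (R),
$\theta_n \to \kappa$ is equivalent to (L). By Lemma \ref{lemma:flow},
\eqref{eq:prod}, and \eqref{eq:kolm},
\[
\lim_{n \to \infty} \prod_{j=n(t)+1}^n p_{j,n}
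= \frac{F_t'(0)}{1 - F_t(0)} = \frac{u(F_t(0))}{1 - F_t(0)},
\]
and the right-hand side tends to $\kappa$ as $t \to \infty$. Hence
$\theta_n \to \kappa$ if and only if
$\lim_{t} \liminf_n \prod_{j \leq n(t)} p_{j,n} = 1$, or equivalently
\begin{equation} \label{eq:far}
\lim_{t \to \infty} \limsup_{n \to \infty} \sum_{j=1}^{n(t)} (1 - p_{j,n}) = 0.
\end{equation}

Suppose that $\theta_n \to \kappa$. Then \eqref{eq:compare} and \eqref{eq:far}
hold. For $j > n(t)$, Lemma \ref{lemma:basic} (i) gives
$v_{j-1,n} \geq w_{j-1,n} \geq e^{-t} - o(1)$. Therefore
\begin{equation} \label{eq:Lbound}
\limsup_{n \to \infty} L_n(K) \leq
C \limsup_{n \to \infty} \sum_{j=1}^{n(t)} (1 - p_{j,n})
+ t e^t \sum_{k > K} q_k.
\end{equation}
Letting $K \to \infty$ and then $t \to \infty$ proves (L).

Conversely, assume (L). With $c = \inf_j (1 - d_j) > 0$ we have
$v_{j-1,n} \geq c v_{j,n}$, so for every $K$
\begin{equation} \label{eq:split}
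\ell_{j,n}(1) \leq \ell_{j,n}(K) + c^{-1} K^2 \delta_j v_{j,n}.
\end{equation}
Take a $K$ for which $L_n(K)$ is bounded. By \eqref{eq:split} and Lemma
\ref{lemma:decay}, $L_n(1)$ is bounded too. So \eqref{eq:compare} holds
uniformly in $n$, and $\sum_j (1 - p_{j,n})$ is bounded.

Next we show that
\begin{equation} \label{eq:ext}
\lim_{n \to \infty} v_{j,n} = 0 \quad \text{for each fixed } j.
\end{equation}
By (R) with $t = 0$ we have $\delta_j \to 0$. Choose first $K$ and then $J$
large in \eqref{eq:split}. By (L) and \eqref{eq:compare} we get
$p_{j,n} \geq 1/2$ for $J < j \leq n$ and all large $n$. Consequently
$\prod_{j=J+1}^n p_{j,n} \geq c'$ for some $c' > 0$ and all large $n$. By
\eqref{eq:prod},
\[
w_{J,n} - w_{J,n+1} \geq d_{n+1} f_{J,n}'(0) \geq c' d_{n+1} w_{J,n}.
\]
As $\sum_n d_n = \infty$, it follows that $w_{J,n} \to 0$, and then also
$w_{j,n} = 1 - f_{j,J}(1 - w_{J,n}) \to 0$ for $j \leq J$. Since $J$ can be
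arbitrarily large, \eqref{eq:ext} follows from \eqref{eq:compare}.

By Lemma \ref{lemma:decay} and \eqref{eq:ext}, for every $K$,
\[
\lim_{t \to \infty} \limsup_{n \to \infty} \sum_{j=1}^{n(t)} \delta_j v_{j,n}
\leq C \limsup_{n \to \infty} L_n(K).
\]
So the left-hand side is 0 by (L). By \eqref{eq:compare} and \eqref{eq:split},
the left-hand side of \eqref{eq:far} is now at most $C \limsup_n L_n(K)$ for
every $K$. Thus \eqref{eq:far} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
Let $q_2 = 1-p$ and $q_k = 0$ for $k \geq 3$. Then $u(s) = (1-s)(1 - q_2 s)$,
$\kappa = p$, and $\pi_{u,\kappa} = \mathrm{Geom}(p)$. Necessity follows from
Theorem \ref{thm:lind} and \eqref{eq:Lbound} with $K = 2$. Conversely,
$L_n(2) \to 0$ implies (L). Along a window of length $t$,
\[
L_n(2) \geq \sum_{j=m+1}^n v_{j,n}^2 \p(\xi_j \geq 3)
\geq (e^{-2t} - o(1)) \sum_{j=m+1}^n \p(\xi_j \geq 3),
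\]
so (R) holds as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

\begin{proof}[Proof of part (i)]
By Theorems \ref{thm:class} and \ref{thm:lind} we only have to derive (L) from
(R). All means are finite, and by dominated convergence
\begin{equation} \label{eq:means}
\sum_{j=m+1}^n (\fl_j - 1)
= -T_{m,n} + \sum_{k=1}^\infty \sum_{j=m+1}^n \p(\xi_j > k) \to -\kappa t
\end{equation}
along windows of length $t$. Lemma \ref{lemma:window} (ii) gives
\[
\frac{v_{j,n}}{v_{i,n}} \leq \fl_{j,i} \leq C e^{-\kappa T_{j,i}/2},
\quad j \leq i \leq n.
\]
Hence $T_{j,i} \leq C$ whenever $v_{j,n}$ and $v_{i,n}$ lie in the same
interval $(2^{-l-1}, 2^{-l}]$. By Lemma \ref{lemma:window} (i), the sum of
$\delta_j$ over all $j$ with $v_{j,n}$ in this interval is bounded, uniformly
in $n$ and $l$.

Let $\zeta$ be an $\N$-valued variable with $\p(\zeta > k) = H(k) \wedge 1$ for
$k \in \N$, so that $\E \zeta < \infty$. By \eqref{eq:dom},
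$\E \chi(\xi_j) \leq \delta_j \E \chi(\zeta)$ for every nondecreasing $\chi$
with $\chi(0) = \chi(1) = 0$. Using $v_{j-1,n} \geq c v_{j,n}$ again,
\[
\begin{split}
L_n(K) & \leq c^{-1} \sum_{j=1}^n \delta_j
\E [ \zeta^2 v_{j,n} \wedge v_{j,n}^{-1} ; \, \zeta > K ] \\
& \leq C \, \E \bigg[ \sum_{l=0}^\infty (\zeta^2 2^{-l} \wedge 2^{l+1}) ; \,
\zeta > K \bigg] \leq C \, \E [\zeta; \, \zeta > K].
\end{split}
\]
This proves (L).
\end{proof}

\begin{proof}[Proof of part (ii)]
For $i \in \N$ put $H_i(k) = \min\{ H(k), 1/((i+1)k) \}$. This function is
nonincreasing, and $\sum_k H_i(k) = \infty$ by Cauchy's condensation test. Let
$d_j = 1/(j+1)$. We construct the environment on successive ranges
$N_{i-1} < j \leq N_i$, starting from $N_0 = 0$.

Given $N_{i-1}$, take $n > N_{i-1}$. For $j = n, n-1, \ldots, N_{i-1}+1$ define
recursively
\[
b_j = \frac{1}{v_{j,n}}, \quad k_j = \lfloor b_j \rfloor, \quad
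f_j(s) = s + d_j(1-s) + d_j H_i(k_j) (s^{k_j} - s).
\]
This is possible since $v_{j,n}$ depends only on $f_{j+1}, \ldots, f_n$. Each
$f_j$ is a g.f.~satisfying \eqref{eq:dom}, with
$\E[\xi_j; \xi_j \geq 2] \leq d_j/(i+1)$ and
$d_j/2 \leq 1 - \fl_j \leq d_j$. As $\xi_j v_{j,n} \leq 1$, we have
$b_{j-1} = b_j/\fl_j$. Hence
\[
b_j < b_{j-1} \leq 2 b_j, \qquad b_{j-1} - b_j \leq d_j b_{j-1}, \qquad
b_{N_{i-1}} \geq e^{T_{N_{i-1},n}/2}.
\]
If $b_j \geq 2$, then
\[
\ell_{j,n}(1) = d_j H_i(k_j) \left( \frac{k_j}{b_j} \right)^2 b_{j-1}
\geq \frac14 \int_{b_j}^{b_{j-1}} H_i(\lfloor x \rfloor) \, \dd x.
\]
For large $n$ we conclude that
$L_n(1) \geq \frac14 \int_4^{b_{N_{i-1}}} H_i(\lfloor x \rfloor) \, \dd x$,
which tends to infinity with $n$. Choose $N_i = n$ so large that
$L_n(1) \geq i$.

The resulting environment has all the listed properties, and (R) holds with
$u(s) = 1-s$. Since $L_n(1)$ is unbounded, Lemma \ref{lemma:compare} gives
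$\liminf \theta_n = 0$. By Theorem \ref{thm:class}, $\pi_n$ does not converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C2}]
For large $n$ we have $\p(\xi_n > k) \leq f_n''(1)/k^2 \leq C d_n/k^2$, and the
finitely many other offspring laws have finite mean. So Theorem \ref{thm:dom}
(i) applies. By (C2), along every window,
\begin{equation} \label{eq:C2sum}
\sum_{j=m+1}^n \big( 2 f_j[2] + \E[\xi_j(\xi_j - 1); \xi_j \geq 3] \big)
= \nu \sum_{j=m+1}^n (1 - \fl_j) + o(1).
\end{equation}
If \eqref{eq:C3new} holds, this reads
$2 \sum_j f_j[2] = \nu (t - \sum_j f_j[2]) + o(1)$. Thus (R) holds with
$q_2 = \nu/(2+\nu)$ and $q_k = 0$ for $k \geq 3$, and the limit is
$\mathrm{Geom}(2/(2+\nu))$. Conversely, this limit forces (R) with these rates.
By \eqref{eq:means} the right-hand side of \eqref{eq:C2sum} then tends to
$\nu \kappa t = 2 q_2 t$, which gives \eqref{eq:C3new}.
\end{proof}

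\subsection{Proofs of subsection \ref{ssec:imm}}

Let $g_n$ be the g.f.~of $Y_n$. The branching property gives
\begin{equation} \label{eq:gn}
g_n(s) = g_m(f_{m,n}(s)) \, g_{m,n}(s), \quad \text{where} \quad
g_{m,n}(s) = \prod_{j=m+1}^n h_j(f_{j,n}(s)).
\end{equation}
In particular, $g_m(f_{m,n}(0)) = \prod_{j \leq m} h_j(1 - w_{j,n})$. By
\eqref{eq:binom},
\begin{equation} \label{eq:h}
\tfrac12 \E(\varepsilon_j x \wedge 1) \leq 1 - h_j(1-x)
\leq \E(\varepsilon_j x \wedge 1).
\end{equation}
Therefore (I2) is equivalent to
\begin{equation} \label{eq:I2}
\lim_{t \to \infty} \liminf_{n \to \infty} g_{n(t)}(f_{n(t),n}(0)) = 1.
\end{equation}

Put $V_{m,n}(s) = \sum_{j=m+1}^n (1 - h_j(s))$, and note that
$(1-s) V_{m,n}(0) \leq V_{m,n}(s) \leq V_{m,n}(0)$. With $\gamma = \log g$,
define for $s \in (0,1)$
\[
\begin{split}
B_{m,n}(s) & = \gamma'(s) U_{m,n}(s) - V_{m,n}(s), \\
\Delta_{m,n}(s) & = \log g_{m,n}(s) + \gamma(f_{m,n}(s)) - \gamma(s).
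\end{split}
\]
Condition (I1) says that $B_{m,n}(s) \to 0$. Finally, let
$\eta_{m,n} = D_{m,n} + V_{m,n}(0)$.

\begin{lemma} \label{lemma:Delta}
For each compact $I \subset (0,1)$ there are $C$ and $\eta > 0$ such that
$|\Delta_{m,n} - B_{m,n}| \leq C \eta_{m,n}^2$ on $I$ whenever
$\eta_{m,n} \leq \eta$.
\end{lemma}

\begin{proof}
For $s \in I$, the points $f_{j,n}(s)$, $m \leq j \leq n$, are within $D_{m,n}$
of $s$. For small $\eta$ they stay in a fixed compact subset of $(0,1)$. By
Taylor's formula and Lemma \ref{lemma:basic} (ii),
\[
\gamma(f_{m,n}(s)) - \gamma(s) = \gamma'(s) U_{m,n}(s) + O(D_{m,n}^2).
\]
With $a_j = \p(\varepsilon_j > 0)$ we have $1 - h_j \leq a_j$ and
$h_j'(x) \leq a_j/(1-x)$. Thus
$\log h_j(f_{j,n}(s)) = h_j(s) - 1 + O(a_j^2 + a_j D_{m,n})$. Summing over $j$
completes the proof.
\end{proof}

\begin{lemma} \label{lemma:I1}
Assume (I1) with $g \not\equiv 1$. Then along every window of length $t$
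\begin{equation} \label{eq:I1cons}
\liminf f_{m,n}(0) \geq \frac{t}{1+t}, \qquad
\Delta_{m,n}(s) \to 0, \quad s \in (0,1).
\end{equation}
Each window of length $t > 0$ has a subsequence along which $U_{m,n} \to tu$
for a mechanism $u$. Along any window with this property the convergence in
(J1) holds for some summable $(r_k)$, and $g$ is given by \eqref{eq:g}.
\end{lemma}

\begin{proof}
Since $\gamma' > 0$ and $V_{m,n} \geq 0$, (I1) gives
$\liminf U_{m,n}(s) \geq 0$. So $\limsup D_{m,n} \leq 3t$ by \eqref{eq:DU}.
Also, by (I1) and \eqref{eq:onestep},
$V_{m,n}(0) \leq 2 V_{m,n}(1/2) \leq \gamma'(1/2) T_{m,n} + o(1)$. Hence
\begin{equation} \label{eq:eta}
\limsup \eta_{m,n} \leq C t,
\end{equation}
with $C$ depending only on $g$. The derivatives of $U_{m,n}$ and $V_{m,n}$ are
bounded by $\eta_{m,n}/(1-s)$, so $B_{m,n} \to 0$ locally uniformly on $(0,1)$.

If $t > 0$, then by the Arzel\`a--Ascoli theorem and Lemma \ref{lemma:rates}
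every subsequence has a further one along which $U_{m,n} \to tu$ locally
uniformly on $[0,1)$, with $u$ a mechanism. By \eqref{eq:ubounds} it follows
that $U_{m,n}(s) \geq t(1-s)^2 - o(1)$ locally uniformly. For $t = 0$ this is
clear from \eqref{eq:eta}. Lemma \ref{lemma:flow}, applied to the mechanism
$(1-s)^2$, yields
\[
\liminf f_{m,n}(s) \geq 1 - \frac{1-s}{1 + t(1-s)} \geq s.
\]
For $s = 0$ this is the first claim in \eqref{eq:I1cons}.

Fix $s \in (0,1)$ and cut the window into $N$ pieces. By definition,
\[
\Delta_{m,n}(s) = \sum_{i=1}^N \Delta_{m_{i-1},m_i}(f_{m_i,n}(s)).
\]
The points $f_{m_i,n}(s)$ eventually lie in $I = [s/2, 1 - (1-s)e^{-t-1}]$.
Lemma \ref{lemma:Delta} and \eqref{eq:eta}, applied to each piece, give
$\limsup |\Delta_{m,n}(s)| \leq C/N$ for large $N$. This proves
\eqref{eq:I1cons}.

Finally, let $U_{m,n} \to tu$ with $t > 0$. Then $V_{m,n} \to t \gamma' u$ on
$(0,1)$. As in Lemma \ref{lemma:rates}, pass to a subsequence along which
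$\sum_j \p(\varepsilon_j = k) \to t r_k$ for all $k \geq 1$ and
$V_{m,n}(0) \to t(r_\infty + \sum_k r_k)$, with $r_\infty \geq 0$. Then
\[
\gamma'(s) = \frac{r_\infty + r(s)}{u(s)} \geq \frac{r_\infty}{1-s}.
\]
Since $\gamma'$ is integrable near 1, we have $r_\infty = 0$, and \eqref{eq:g}
follows. The $r_k$ are determined by $r = \gamma' u$, so Scheff\'e's lemma
gives the convergence in (J1) along the whole window.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imm}]
First let $g \equiv 1$. By \eqref{eq:h}, $\p(Y_n = 0) \to 1$ if and only if
$\sum_{j \leq n} \E(\varepsilon_j w_{j,n} \wedge 1) \to 0$. In a window of
length $t$ the $j$th term eventually lies between
$e^{-t-1} \p(\varepsilon_j > 0)$ and $\p(\varepsilon_j > 0)$, while (I1) says
that $V_{m,n}(0) \to 0$. This proves the criterion, and \eqref{eq:g} holds with
$r = 0$. From now on $g \not\equiv 1$, so $g$ is strictly increasing.

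Assume (I1) and (I2), and fix $s \in (0,1)$. By \eqref{eq:gn}, with $m = n(t)$,
\begin{equation} \label{eq:ratio}
\frac{g_n(s)}{g(s)} = e^{\Delta_{m,n}(s)} \,
\frac{g_m(f_{m,n}(s))}{g(f_{m,n}(s))}.
\end{equation}
Let $n \to \infty$ and then $t \to \infty$. By \eqref{eq:I1cons},
\eqref{eq:I2}, and $f_{m,n}(s) \geq f_{m,n}(0)$, the exponential, the
numerator, and the denominator on the right all tend to 1. Thus
$g_n(s) \to g(s)$.

Conversely, assume convergence in distribution, so that $\|g_n - g\| \to 0$.
By \eqref{eq:gn}, $g_n(s) \leq g_j(f_{j,n}(s))$. Hence
$f_{j,n}(s) \geq s - o(1)$ as $j \to \infty$, uniformly in $s$ and $n \geq j$.
Since \eqref{eq:ratio} holds for all $m \leq n$, this gives
$\Delta_{m,n}(s) \to 0$ along every window, for $s \in (0,1)$. By Lemma
\ref{lemma:basic} (i) and (iii) it also gives $\limsup D_{m,n} \leq 64t$ along
windows of length $t < 1/32$. Along such a window eventually
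$f_{j,n}(1/2) \leq 1/2 + T_{m,n} \leq 3/4$, so
\[
\begin{split}
\tfrac14 V_{m,n}(0) & \leq V_{m,n}(3/4) \leq -\log g_{m,n}(1/2) \\
& = \gamma(f_{m,n}(1/2)) - \gamma(1/2) + o(1) \leq Ct + o(1).
\end{split}
\]
Thus \eqref{eq:eta} holds for $t < 1/32$. Cut an arbitrary window into $N$
pieces. As $B_{m,n}(s) = \sum_i B_{m_{i-1},m_i}(s)$, Lemma \ref{lemma:Delta}
gives $\limsup |B_{m,n}(s)| \leq C/N$ for large $N$. This proves (I1). Now
\eqref{eq:I1cons} implies
$\liminf_n g_{n(t)}(f_{n(t),n}(0)) \geq g(t/(1+t))$, and \eqref{eq:I2} follows.

By Lemma \ref{lemma:I1} every limit has the form \eqref{eq:g}. For any $g$ of
this form, the substitution $x = F_t(s)$ gives
\[
-\log g(s) = \int_0^\infty \sum_{k=1}^\infty r_k (1 - F_t(s)^k) \, \dd t
= \sum_{i=1}^\infty A_i (1 - s^i),
\]
where $A_i \geq 0$ because each $F_t^k$ is a g.f., and
$\sum_i A_i = \int_0^1 r(x)/u(x) \, \dd x < \infty$. So $g$ is
compound-Poisson. For the same reason
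\[
h_n(s) = \frac{g(s)}{g(F_{1/n}(s))}
= \exp \bigg\{ - \int_0^{1/n} r(F_t(s)) \, \dd t \bigg\}
\]
is a g.f. With this immigration and $f_n = F_{1/n}$, condition (A) holds, and
$g_n(s) = g(s)/g(F_{1 + \cdots + 1/n}(s)) \to g(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imm2}]
By Theorem \ref{thm:class}, (R) holds and $\theta_n \to \theta > 0$. Since
$G_j(s) \geq 1 - s$, \eqref{eq:schr} gives $w_{j,n} \leq \rho_{j,n}$. By Lemma
\ref{lemma:compare} and \eqref{eq:rho},
\begin{equation} \label{eq:wdecay}
w_{j,n} \leq v_{j,n} \leq C w_{j,n}, \qquad
v_{j,n} \leq C e^{-\theta T_{j,n}/2}.
\end{equation}
Under (J1), Lemma \ref{lemma:window} (i) and \eqref{eq:wdecay} show that
\[
\sum_{j=1}^{n(t)} \E[\varepsilon_j v_{j,n} \wedge 1; \, \varepsilon_j \leq K]
\leq C K e^{-\theta t/2},
\]
while $\sum_{j=n(t)+1}^n \p(\varepsilon_j > K) \to t \sum_{k > K} r_k$. So,
given (J1), conditions (I2) and (J2) are equivalent.

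Suppose that $Y_n$ converges. By Theorem \ref{thm:imm}, (I1) and (I2) hold. By
(R) and Lemma \ref{lemma:I1}, (J1) holds for $t > 0$ with $r = \gamma' u$. If
$t = 0$ or $g \equiv 1$, then $V_{m,n}(0) \to 0$ directly by (I1). Thus (J1)
and (J2) hold.

Conversely, assume (J1) and (J2). Then (I2) holds, and together with (J1) and
\eqref{eq:h} it shows that $\sum_{j \leq n} (1 - h_j(1 - w_{j,n}))$ is bounded.
For fixed $i \in \N$ and large $n$, the indices $n(i) < j \leq n(i-1)$
contribute at least $V_{n(i),n(i-1)}(1 - e^{-i-1})$, which tends to
$r(1 - e^{-i-1})$. Hence $\sum_i r(1 - e^{-i}) < \infty$. As $r$ is
nonincreasing,
\[
\sum_{k=1}^\infty r_k \sum_{l=1}^k \frac1l
= \int_0^1 \frac{r(s)}{1-s} \dd s
= \int_0^\infty r(1 - e^{-t}) \, \dd t < \infty.
\]
So $\sum_k r_k \log k < \infty$, and by \eqref{eq:ubounds} formula \eqref{eq:g}
defines a g.f. Conditions (R) and (J1) give (I1) for this $g$, and Theorem
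\ref{thm:imm} gives the convergence.

Now assume (C1) and (C2). Clearly $v_{j,n} \leq \fl_{j,n}$. For $j$ beyond a
fixed index, the second moment inequality gives
\[
\frac{\fl_{j,n}}{w_{j,n}} \leq 1 + \frac{f_{j,n}''(1)}{\fl_{j,n}}
= 1 + \sum_{i=j+1}^n \frac{f_i''(1)}{\fl_i} \fl_{i,n}
\leq 1 + C \sum_{i=j+1}^n (1 - \fl_i) \fl_{i,n} \leq 1 + C.
\]
Each fixed term of the sum in (J2) tends to 0, both with $v_{j,n}$ and with
$\fl_{j,n}$. So the two versions of (J2) are equivalent.

For the last claim, \eqref{eq:wdecay} gives
$\sum_{j \leq n} d_j (k v_{j,n} \wedge 1) \leq C \log(k+1)$. The tail
assumption then bounds the limes superior in (J2) by
\[
C \sum_{k > K} (H(k-1) - H(k)) \log(k+1).
\]
This tends to 0 as $K \to \infty$, because $\sum_k H(k)/k < \infty$.
\end{proof}

\end{document}
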